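# An elementary proof of the finite trace theorem for Dirac operators on Galois coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a generalized Dirac operator on a complete manifold, with curvature term uniformly positive near infinity. Benameur proved that on every Galois covering, the spectral projection of the lifted operator for a small interval around $0$ has finite von Neumann trace. We give a one-page proof from the Lichnerowicz formula and Parseval's identity, which is used once on a cube and once on the covering. The proof needs no elliptic theory and no theory of von Neumann algebras.

## 1. Introduction

### The theorem

Let $M$ be a complete Riemannian $n$-manifold, and let $S\to M$ be a Dirac bundle with connection $\nabla$. Its generalized Dirac operator satisfies the Lichnerowicz formula $D^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is a smooth self-adjoint endomorphism of $S$.

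Let $\widetilde M\to M$ be a Galois covering with countable group $\Gamma$. Tildes denote lifts, and we omit them on $\nabla$ and $\mathcal R$. The group $\Gamma$ acts unitarily on $\mathcal H=L^2(\widetilde M,\widetilde S)$. We write $\|u\|_A$ for the $L^2$ norm over a set $A$. The Lichnerowicz formula gives

$$
\|\widetilde Du\|^2=\|\nabla u\|^2+\langle\mathcal Ru,u\rangle,\qquad u\in C_c^\infty(\widetilde M,\widetilde S).\tag{1}
$$

The closure of $\widetilde D$ on $C_c^\infty$, still written $\widetilde D$, is self-adjoint [GL, Theorem 1.17]. Its spectral projections

$$
P_\varepsilon=1_{[0,\varepsilon]}(\widetilde D^2)
$$

commute with $\Gamma$.

Let $F$ be a fundamental domain, and let $(e_i)$ be an orthonormal basis of $L^2(F,\widetilde S)\subset\mathcal H$. Then $(\gamma e_i)_{\gamma,i}$ is an orthonormal basis of $\mathcal H$. Atiyah's trace [A] of a $\Gamma$-invariant orthogonal projection $P$ is, by definition,

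$$
\tau(P)=\operatorname{Tr}(1_FP1_F)=\sum_i\|Pe_i\|^2\in[0,\infty].\tag{2}
$$

**Theorem.** *Suppose that $\mathcal R\ge\kappa>0$ outside a compact set $K\subset M$. Then there is a finite constant $C$ such that, for every Galois covering of $M$,*

$$
\tau(P_\varepsilon)\le\frac{C}{\kappa-\varepsilon}\qquad\text{for all }0\le\varepsilon<\kappa .
$$

The main theorem of Benameur [B, Theorems 1.1 and 3.1] states, under the same hypothesis, that $\tau(P_\varepsilon)<\infty$ for some $\varepsilon>0$. This is the result that makes the $L^2$ index of $\widetilde D$ well defined.

### Previous proofs

The case $\Gamma=\{e\}$ is due to Gromov and Lawson [GL]. For general $\Gamma$ the following arguments are known.

1. **Benameur [B, §4]** shows that low-energy sections have a fixed fraction of their mass over $K$. He then uses a bounded pseudodifferential parametrix of finite propagation, and the ideals of $\tau$-Hilbert–Schmidt and $\tau$-compact operators.

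2. **Benameur [B, Appendix A]** follows Xie and Yu [XY]. This proof uses a resolvent integral, commutator estimates and a type II Rellich lemma.

3. **Braverman and Cecchini [BC, §§2 and 6]** had earlier proved a theorem on Schrödinger operators over finite von Neumann algebras. Applied to $\nabla^*\nabla+\mathcal R$, it gives finiteness for all $\varepsilon<\kappa$. They use a variational principle for von Neumann dimension, transplant the problem to a closed manifold, and invoke elliptic theory over von Neumann algebras there. Vaillant [V, §5.1] has a related decomposition principle.

4. **Benameur and Heitsch [BH]** prove the analogue for measured foliations of bounded geometry, again for all $\varepsilon<\kappa$. They bound the trace by a multiple of $\int_K\operatorname{tr}k_\varepsilon(x,x)$, where $k_\varepsilon$ is the Schwartz kernel of $P_\varepsilon$. Transposed to coverings, this is the shortest earlier argument I know. It requires the kernel to exist and be locally bounded, which rests on higher-order elliptic estimates and the Sobolev embedding theorem.

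### What is new

Each of these arguments reduces the theorem to a separate local compactness or regularity theorem. The proof below needs no such theorem.

The idea is to keep the term $\|\nabla u\|^2$ in (1). On a cube, this term outweighs any bounded potential, apart from finitely many Fourier modes. This gives $\widetilde D^2\ge\kappa-q$ as quadratic forms, where $q$ is built from the translates of finitely many sections. Parseval's identity then bounds the sum (2) directly. Besides (1), the definition (2) and the spectral theorem, we use only one integration by parts and the Bessel and Parseval relations.

The ingredients are classical. The lemma below is a form of an inequality of Friedrichs, and the idea behind it is the Neumann bracketing of Weyl and Courant (see [RS, §XIII.15]). The exchange of sums in Step 2 is the computation that underlies the trace property in [A]. The contribution is that these two computations suffice for the whole theorem.

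Section 2 is the complete proof. Sections 3 and 4 give by-products, including the relative $L^2$ index formula of [B].

## 2. The proof

A *cube* is a set $Q\subset M$ identified with $[0,\pi]^n$ by a chart defined on a contractible open neighbourhood of $Q$. Over a cube, $S$ has an orthonormal frame and every covering is trivial.

**Lemma.** *Given a cube $Q$ and $c,\delta>0$, there are finitely many $f_j\in L^2(Q,S)$ such that every smooth section $u$ over $Q$ satisfies*

$$
c\|u\|_Q^2\le\delta\|\nabla u\|_Q^2+\sum_j|\langle u,f_j\rangle|^2 .
$$

*Proof.* Use the frame to regard $u$ as a vector-valued function on $[0,\pi]^n$. The normalized products $\varphi_k$ of $\cos(k_1x_1),\dots,\cos(k_nx_n)$, for $k\in\mathbb N_0^n$, form an orthonormal basis of $L^2([0,\pi]^n,dx)$. Put $\hat u(k)=\int u\,\varphi_k\,dx$.

Fix $i$. For $k_i\ge1$, let $\psi_k$ be $\varphi_k$ with $\cos(k_ix_i)$ replaced by $\sin(k_ix_i)$. The $\psi_k$ are orthonormal and vanish on the faces $x_i=0,\pi$. Integration by parts gives $k_i\hat u(k)=-\int(\partial_iu)\,\psi_k\,dx$. Bessel's inequality, summed over $i$, now gives $\sum_k|k|^2|\hat u(k)|^2\le\int|\partial u|^2dx$. By Parseval's identity, for every $R>0$,

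$$
\int|u|^2dx\le\sum_{|k|\le R}|\hat u(k)|^2+R^{-2}\int|\partial u|^2dx .
$$

On the compact set $Q$, the metric is comparable to the Euclidean one and the connection coefficients are bounded. So there is $a>0$, independent of $u$, with

$$
\|u\|_Q^2\le a\int|u|^2dx,\qquad \int|\partial u|^2dx\le a\big(\|\nabla u\|_Q^2+\|u\|_Q^2\big).
$$

Hence

$$
\|u\|_Q^2\le a\sum_{|k|\le R}|\hat u(k)|^2+a^2R^{-2}\big(\|\nabla u\|_Q^2+\|u\|_Q^2\big).
$$

Choose $R$ with $a^2R^{-2}=\delta/(c+\delta)$, multiply by $c+\delta$, and subtract $\delta\|u\|_Q^2$. This proves the lemma, because each component of $\sqrt{a(c+\delta)}\,\hat u(k)$ is a bounded linear functional on $L^2(Q,S)$. ∎

*Proof of the Theorem.*

**Step 1: add up the cubes.** Choose $c>0$ with $\mathcal R\ge\kappa-c$ on $K$. Cover $K$ by cubes $Q_1,\dots,Q_m$, and apply the lemma to each of them with $\delta=1/m$. Let $f_1,\dots,f_N$ be all the resulting sections, and set

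$$
C=\sum_{j=1}^N\|f_j\|^2 .
$$

This constant does not depend on the covering.

Choose one sheet $Q_l'\subset\widetilde M$ over each $Q_l$. Lift each $f_j$ to the chosen sheet over its cube, and extend it by zero to an element of $\mathcal H$. Define

$$
q(u)=\sum_{j=1}^N\sum_{\gamma\in\Gamma}|\langle u,\gamma f_j\rangle|^2 .
$$

For fixed $j$ the sections $\gamma f_j$ have disjoint supports, so $q(u)\le C\|u\|^2$ by Bessel's inequality. Thus the quadratic form $q$ is continuous on $\mathcal H$.

Let $u\in C_c^\infty(\widetilde M,\widetilde S)$. The inequality of the lemma holds on each sheet $\gamma Q_l'$, with the corresponding sections $\gamma f_j$. These sheets cover the preimage $\widetilde K$ of $K$, and each point lies in at most $m$ of them. Summing over $l$ and $\gamma$ gives

$$
c\|u\|_{\widetilde K}^2\le\|\nabla u\|^2+q(u).\tag{3}
$$

By (1) and the choice of $c$,

$$
\|\nabla u\|^2+\kappa\|u\|^2\le\|\widetilde Du\|^2+c\|u\|_{\widetilde K}^2 .\tag{4}
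$$

Adding (3) and (4), we obtain

$$
\kappa\|u\|^2\le\|\widetilde Du\|^2+q(u).\tag{5}
$$

Both sides are continuous in the graph norm, so (5) holds on the whole domain of $\widetilde D$.

**Step 2: sum over the basis.** Let $P=P_\varepsilon$. By the spectral theorem, $Pe_i$ lies in the domain of $\widetilde D$, and $\|\widetilde DPe_i\|^2\le\varepsilon\|Pe_i\|^2$. Put $u=Pe_i$ in (5). Since $P$ is self-adjoint and commutes with $\Gamma$,

$$
(\kappa-\varepsilon)\|Pe_i\|^2\le q(Pe_i)=\sum_{j}\sum_\gamma|\langle\gamma^{-1}e_i,Pf_j\rangle|^2 .
$$

Now sum over $i$. All terms are nonnegative, and $(\gamma^{-1}e_i)_{\gamma,i}$ is an orthonormal basis of $\mathcal H$. So (2) and Parseval's identity give

$$
(\kappa-\varepsilon)\,\tau(P)\le\sum_{j=1}^N\|Pf_j\|^2\le C.\qquad∎
$$

## 3. Remarks

**(a) What was used.** The proof assumes neither bounded geometry nor an upper bound on $\mathcal R$, and it never uses connectedness. No work is hidden in essential self-adjointness either. Without completeness, the same proof applies to the spectral projections of $\overline D^{\,*}\overline D$, where $\overline D$ is the closure of $\widetilde D$ on $C_c^\infty$. Completeness serves only to identify this operator with $\widetilde D^2$.

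**(b) Step 2 in general.** Let $E$ be any $\Gamma$-invariant self-adjoint operator on $\mathcal H$, and let $b>0$. Suppose that $\kappa\|u\|^2\le b\|Eu\|^2+q(u)$ on the domain of $E$. Then Step 2 gives

$$
\tau\big(1_{[0,\varepsilon]}(E^2)\big)\le \frac{C}{\kappa-b\varepsilon}\qquad(0\le\varepsilon<\kappa/b).\tag{6}
$$

**(c) A larger range.** *If $n\ge2$, then $\tau(P_\varepsilon)<\infty$ for every $\varepsilon<\frac n{n-1}\kappa$, with a bound independent of the covering.*

To see this, take $\delta=\theta/m$ in Step 1, where $0<\theta<1$. Then (3) holds with $\theta\|\nabla u\|^2$ on the right and a new form $q$. Adding (4) gives

$$
(1-\theta)\|\nabla u\|^2+\kappa\|u\|^2\le\|\widetilde Du\|^2+q(u).
$$

As in Friedrich's eigenvalue estimate [F], Cauchy–Schwarz gives $|\widetilde Du|^2\le n|\nabla u|^2$. So (6) applies with $b=1-(1-\theta)/n$, and we take $\theta$ small.

If disconnected manifolds are allowed, this range is optimal. On an infinite disjoint union of unit spheres, the spin Dirac operator has $\mathcal R=\kappa=n(n-1)/4$. Its square has the eigenvalue $n^2/4=\frac n{n-1}\kappa$ with infinite multiplicity.

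## 4. The relative $L^2$ index formula

In [B], the $\Phi$-relative index formula (Theorems 1.3 and 6.2 there) is deduced from the higher relative index theorem of [XY] and a compatibility theorem in $K$-theory. We do not reprove those two results. Instead we derive the formula from Section 2, using Bunke's cut-and-paste unitary [Bu].

A *datum* $X$ is a complete manifold with a Galois $\Gamma$-covering and a $\mathbb Z_2$-graded Dirac bundle satisfying the hypothesis of the Theorem. Write $\dim_\Gamma$ for the trace of the projection onto a subspace. By the Theorem, the index

$$
\operatorname{ind}X=\dim_\Gamma\ker\widetilde D^+-\dim_\Gamma\ker\widetilde D^-
$$

is a well-defined real number.

In this section only, we cite the homotopy invariance of Breuer's index ([Br]; see [PR, Appendix B] for the version with a trace), in the following form.

> **(H)** Let $E_t$, $0\le t\le1$, be odd, $\Gamma$-invariant, self-adjoint operators on $\mathcal H$ with a common domain $W$. Suppose they are norm continuous as maps $W\to\mathcal H$, where $W$ has the graph norm of $E_0$. Suppose also that for each $t$ there is $\varepsilon>0$ with $\tau(1_{[0,\varepsilon]}(E_t^2))<\infty$. Then $\dim_\Gamma\ker E_t^+-\dim_\Gamma\ker E_t^-$ is independent of $t$.

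This is the usual statement for bounded operators, applied to $E_t^+(1+E_0^2)^{-1/2}$. That operator is the bounded transform of $E_t^+$ composed with an equivariant isomorphism, so it is Breuer–Fredholm with the same index.

**Proposition.** *Let $X_1=A_1\cup_YB_1$ and $X_2=A_2\cup_YB_2$ be data split along a compact hypersurface $Y$. Suppose that all structures, including the coverings, agree on a collar $L=Y\times[-1,1]$, with $A_1$ and $A_2$ on the negative side. Put $X_3=A_1\cup_YB_2$ and $X_4=A_2\cup_YB_1$. Then*

$$
\operatorname{ind}X_1+\operatorname{ind}X_2=\operatorname{ind}X_3+\operatorname{ind}X_4 .
$$

*Proof.* Let $\vartheta$ be a smooth function of the collar coordinate $s$, equal to $0$ for $s\le-\frac12$ and to $\frac\pi2$ for $s\ge\frac12$. Extend it by these constants, and set $\alpha=\cos\vartheta$, $\beta=\sin\vartheta$. The formula

$$
U(u_1,u_2)=(\alpha u_1+\beta u_2,\ \alpha u_2-\beta u_1)
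$$

defines an even equivariant unitary from sections over $\widetilde X_1\sqcup\widetilde X_2$ to sections over $\widetilde X_3\sqcup\widetilde X_4$. It is a bijection on smooth compactly supported sections.

Let $E=\widetilde D_1\oplus\widetilde D_2$. By the Leibniz rule, $U^*(\widetilde D_3\oplus\widetilde D_4)U=E+V$, where $V$ is odd, invariant, bounded and self-adjoint. Moreover $\|Vu\|\le v\|u\|_{\widetilde L}$ for some constant $v$, where $\widetilde L$ is the preimage of the two collars.

Run Step 1 on $X_1\sqcup X_2$, with $K$ containing both collars, but apply the lemma with $c+2v^2$ in place of $c$. This gives

$$
\kappa\|u\|^2+2\|Vu\|^2\le\|Eu\|^2+q(u).
$$

For $0\le t\le1$ we have $\|Eu\|^2\le2\|(E+tV)u\|^2+2\|Vu\|^2$. Therefore

$$
\kappa\|u\|^2\le2\|(E+tV)u\|^2+q(u).
$$

By (6), the path $E+tV$ satisfies the hypotheses of (H). ∎

Now let $M=A\cup_YB$ and $M'=A'\cup_YB$ be data that agree on $B$ and on a collar of $Y$, and are of product type on that collar.

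In the spin setting of [B, §6], product type is arranged by deforming the metric near $Y$. By (H), this does not change the indices. Indeed, after the usual identification of the $L^2$ spaces, the coefficients of $\widetilde D$ vary continuously and only over a compact subset of the base, and (1) bounds $\|\nabla u\|$ by the graph norm.

Let $\overline{A'}$ be a copy of $A'$ with the grading reversed and Clifford multiplication negated. It is attached along $Y$ by Clifford multiplication with the unit normal $\nu=\partial_s$. The $\Phi$-relative $L^2$ index of [B] is, by definition, $\operatorname{ind}(A\cup_Y\overline{A'})$.

**Corollary.** $\operatorname{ind}(A\cup_Y\overline{A'})=\operatorname{ind}M-\operatorname{ind}M'$.

*Proof.* Apply the Proposition to $X_1=M$ and the double $X_2=A'\cup_Y\overline{A'}$. Then $X_3=A\cup_Y\overline{A'}$ and $X_4=M'$, so it remains to show that $\operatorname{ind}X_2=0$.

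A section over the covering of the double is a pair $(u_1,u_2)$ with $u_2(y,-s)=\nu\cdot u_1(y,s)$ on the collar. The Dirac operator acts as $\widetilde D'\oplus(-\widetilde D')$. Since $\nu^2=-1$, the map $(u_1,u_2)\mapsto(u_2,-u_1)$ preserves the matching condition. It is an odd equivariant unitary that anticommutes with the Dirac operator. It therefore exchanges the two halves of the kernel, and the index is $0$. ∎

## References

- **[A]** M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976), 43–72.
- **[B]** M.-T. Benameur, *The relative $L^2$ index theorem for Galois coverings*, Ann. K-Theory 6 (2021), 503–541; arXiv:2009.10011. Numbering follows the arXiv version.
- **[BH]** M.-T. Benameur and J. L. Heitsch, *Dirac operators on foliations with invariant transverse measures*, arXiv:2109.09806.
- **[BC]** M. Braverman and S. Cecchini, *Spectral theory of von Neumann algebra valued differential operators over non-compact manifolds*, arXiv:1503.02998.
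- **[Br]** M. Breuer, *Fredholm theories in von Neumann algebras I, II*, Math. Ann. 178 (1968), 243–254; 180 (1969), 313–325.
- **[Bu]** U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995), 241–279.
- **[F]** T. Friedrich, *Der erste Eigenwert des Dirac-Operators einer kompakten, Riemannschen Mannigfaltigkeit nichtnegativer Skalarkrümmung*, Math. Nachr. 97 (1980), 117–146.
- **[GL]** M. Gromov and H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983), 83–196.
- **[PR]** J. Phillips and I. Raeburn, *An index theorem for Toeplitz operators with noncommutative symbol space*, J. Funct. Anal. 120 (1994), 239–263.
- **[RS]** M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
- **[V]** B. Vaillant, *Index theory for coverings*, arXiv:0806.4043.
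- **[XY]** Z. Xie and G. Yu, *A relative higher index theorem, diffeomorphisms and positive scalar curvature*, Adv. Math. 250 (2014), 35–73; arXiv:1204.3664.
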